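\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Den}{\operatorname{Den}}
\newcommand{\dDen}{\partial\!\Den}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mbX}{\mathbb X}
\newcommand{\mbF}{\mathbb F}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mfP}{\mathfrak P}
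\newcommand{\mfm}{\mathfrak m}
\newcommand{\ov}{\overline}

\begin{document}

\title{The Gross--Keating formula over arbitrary local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the locus on which three isogenies of a formal module of height two deform. Our first result identifies its length with the derivative of a local density. This holds over every non-archimedean local field, including all extensions of $\mbQ_2$ and all fields of characteristic two. Our second result extends the closed formula of Gross and Keating to these fields. The proof only involves unramified quadratic extensions and needs no classification of quadratic forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to prove the Gross--Keating formula over an arbitrary non-archimedean local field. The main point is to include the dyadic fields other than $\mbQ_2$, but the argument makes no distinction between fields. We begin with the history of the problem.

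\medskip
Gross and Keating \cite{GK} computed the arithmetic intersection number of three modular correspondences. The heart of their work is a local formula for the length of the deformation space of three isogenies between formal groups of height two. A detailed account is given in \cite{ARGOS}. As Kudla observed, comparison with the formulas of Kitaoka \cite{Kit}, later completed by Katsurada \cite{Kat}, identifies this length with the derivative of a local density. This identity is a prototype of the arithmetic Siegel--Weil formula. Li--Zhang \cite{LZ} have generalized it to orthogonal groups of any rank over $\mbQ_p$, for odd $p$.

The identity is also the local input, at places of good reduction, for the conjecture of Gross--Kudla \cite{GKu} on triple product $L$-functions. Yuan--Zhang--Zhang \cite{YZZ} study that conjecture for Shimura curves over totally real fields. By Carayol \cite{Car}, the local problem then concerns formal $O_F$-modules, where $F$ can be any $p$-adic field. On the analytic side, Ikeda--Katsurada \cite{IK1,IK2} have extended the Gross--Keating invariants and the computation of local densities to all such $F$.

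The existing proof on the geometric side starts from a normal form for a ternary quadratic lattice. It then uses Keating's lifting theorem \cite{Kea} for quadratic orders that may be ramified. In odd residue characteristic the lattice is diagonalizable, and one expects this argument to adapt to any $F$. For $p=2$ it depends on the explicit theory of quadratic forms over $\mbZ_2$. To our knowledge, the formula was open for all other dyadic fields.

\subsection{Overview of results}

Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $O$, uniformizer $\pi$ and residue field $\mbF_q$. Let $W$ be the ring of integers of the completed maximal unramified extension $\breve F$, and let $k$ be its residue field. Fix a one-dimensional formal $O$-module $\mbX$ of height $2$ over $k$. Its endomorphism ring is the maximal order $O_D$ of the quaternion division algebra $D$ over $F$. We regard $D$ as a quadratic space by the reduced norm $N$, and we put $v=\val\circ N$, where $\val(\pi)=1$.

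Let $\mcM_0=\Spf W[\![t]\!]$ be the deformation space of $\mbX$, and let $(X,X')$ be the universal pair over
\[
\mcM=\mcM_0\times_{\Spf W}\mcM_0=\Spf W[\![t,t']\!].
\]
For a subset $L\subset O_D$, we denote by $\mcZ(L)\subset \mcM$ the closed formal subscheme on which all elements of $L$ lift to homomorphisms $X\to X'$. If $L$ is an $O$-lattice of rank $3$, we define
\[
\Int(L)=\operatorname{length}\,\mathcal O(\mcZ(L)).
\]

Let $H_m$ be the quadratic lattice $(O^{2m},\ x_1y_1+\dots+x_my_m)$, and let $\Den(H_m,L)$ be the density of representations of $L$ by $H_m$. There is a polynomial $\Den(Y,L)$ such that for $m\geq 3$ and $Y=q^{2-m}$,
\begin{equation}\label{eq:normalization}
\Den(H_m,L)=(1-q^{-2}Y)(1-q^{-2}Y^2)\Den(Y,L),
\end{equation}
see \S\ref{s:densities}. It vanishes at $Y=1$, and we put $\dDen(L)=-\frac{d}{dY}\big|_{Y=1}\Den(Y,L)$.

\begin{thm}[see \S\ref{ss:proof_main}]\label{thm:main}
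For every $F$ and every lattice $L\subset O_D$ of rank $3$, the scheme $\mcZ(L)$ is artinian and
\[
\Int(L)=\dDen(L).
\]
\end{thm}

\begin{thm}[see \S\ref{ss:proof_closed}]\label{thm:closed}
Let $a_1\le a_2\le a_3$ be the Gross--Keating invariants of $L$. Then
\begin{align*}
\Int(L)={}&\sum_{i=0}^{a_1-1}(i+1)(a_1+a_2+a_3-3i)\,q^i\\
&+\sum_{i=a_1}^{\lfloor (a_1+a_2-1)/2\rfloor}(a_1+1)(2a_1+a_2+a_3-4i)\,q^i+\delta,
\end{align*}
where $\delta=0$ if $a_1+a_2$ is odd, and $\delta=\frac12(a_1+1)(a_3-a_2+1)\,q^{(a_1+a_2)/2}$ if $a_1+a_2$ is even.
\end{thm}

Our proof of Theorem \ref{thm:main} does not use \cite{GK}, so it also gives a short proof for $F=\mbQ_p$. We do use \cite{GK} to put the answer into the form of Theorem \ref{thm:closed}. Corollary \ref{cor:absolute} restates Theorem \ref{thm:main} for the $p$-divisible groups that occur on Shimura curves of PEL type.

These results settle the rank three identity on $\mcM$. We do not prove the formula of \cite{LZ} over general $F$ for the other orthogonal Rapoport--Zink spaces. Their special cycles have vertical components, which our method does not treat.

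\subsection{The method}

The three invariants of $L$ are the valuations of the vectors of a suitable basis, and exactly two of them have the same parity. The classical proof first intersects the divisors of the two vectors of \emph{smallest valuation}. We instead take the two vectors of \emph{equal parity}. Call their span $M$, and call the third vector $f$.

With this choice, $\mcZ(M)$ consists of pairs of quasi-canonical liftings for the unramified quadratic extension, whatever $F$ is. At such a pair $(z,z')$, the equation of $\mcZ(f)$ is a product of differences $t(z')-t(z'')$, where $z''$ runs through Hecke translates of $z$. Because $f$ has the other parity, the levels of $z'$ and $z''$ are never equal. Hence $t(z')$ and $t(z'')$ have different valuations, and nothing cancels. What remains is a count of vertices in the Bruhat--Tits tree.

Several ingredients are taken from earlier work. The decomposition of $\mcZ(M)$ into quasi-canonical liftings goes back to \cite{GK}, and indexing its pieces by overlattices of $M$ follows \cite{LZ}. Valuations of formal moduli are used in a related way in \cite{ARGOS} and \cite{KR}. The description of the invariants of an anisotropic lattice by valuations appears, over $\mbZ_p$, in Bouw's chapter of \cite{ARGOS}. The expression of a local density as a weighted count of lattices is due to Kitaoka \cite{Kit} and Cho--Yamauchi \cite{CY}.

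\subsection{Structure of the article}

In \S\ref{s:lattices} we construct the decomposition $L=M\oplus Of$. The equation of $\mcZ(f)$ is determined in \S\ref{s:deformations}. In \S\ref{s:CM} we describe $\mcZ(M)$ and compute the intersection number. Local densities are the subject of \S\ref{s:densities}, and \S\ref{s:proofs} compares the two sides.

\section{Lattices in the quaternion algebra}\label{s:lattices}

The function $v$ is a discrete valuation on $D$ with $v(\pi)=2$. Let $\mfP\subset O_D$ be the maximal ideal, so that $O_D/\mfP=\mbF_{q^2}$. A \emph{lattice} is a finitely generated $O$-submodule of $D$. We write $[L':L]$ for the length of $L'/L$, and extend this notation additively to any two lattices with the same $F$-span.

\begin{defn}
A basis $f_1,\dots,f_r$ of a lattice is \emph{split} if for all $c_i\in F$,
\[
v\Big(\sum_i c_if_i\Big)=\min_i v(c_if_i).
\]
\end{defn}

\begin{lem}\label{lem:split}
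Every lattice $L$ has a split basis. The values $v(f_i)$, arranged in increasing order, do not depend on this basis. If $L\subset O_D$ has rank $3$, they are the Gross--Keating invariants of $L$.
\end{lem}

\begin{proof}
Filter $L/\pi L$ by the images $\mathrm{Fil}^j$ of $L\cap\mfP^j$. Choose a basis adapted to this filtration, and lift each vector of $\mathrm{Fil}^j\setminus \mathrm{Fil}^{j+1}$ to $L\cap \mfP^j$. The lift has valuation exactly $j$.

Suppose that the resulting basis is not split. Then there is a sum $\sum_{i\in I}c_if_i$ whose terms all have the same valuation, while the sum has larger valuation. Pick $i_0\in I$ with $\val(c_{i_0})$ minimal. The vector $\sum_{i\in I}c_{i_0}^{-1}c_if_i$ lies in $L$ and has valuation greater than $v(f_{i_0})$. Its coefficient of $f_{i_0}$ is $1$. This is impossible for an adapted basis.

For any split basis, $\mathrm{Fil}^j$ is spanned by the $f_i$ with $v(f_i)\geq j$. This proves the second claim.

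The Gross--Keating invariants form the lexicographically largest non-decreasing triple $(y_i)$ such that some basis $(x_i)$ satisfies
\[
v(x_i)\geq y_i,\qquad 2\val\operatorname{tr}(x_i\bar x_j)\geq y_i+y_j.
\]
The second condition follows from the first, because $2\val\operatorname{tr}(x)=v(x+\bar x)\geq v(x)$ on $D$. The first condition says that $\dim\mathrm{Fil}^{y_i}\geq 4-i$ for each $i$. So the largest triple is given by the jumps of the filtration.
\end{proof}

We call the values in Lemma \ref{lem:split} the \emph{invariants} of $L$, in any rank. An \emph{unramified plane} is a subspace $Kf_1\subset D$, where $K\subset D$ is an unramified quadratic extension of $F$ and $f_1\neq0$. The valuations of its non-zero elements all have the same parity, which we call the parity of the plane. For $r\geq0$, put $O_r=O+\pi^rO_K$.

\begin{lem}\label{lem:decomposition}
\textup{(1)} Every lattice $L\subset O_D$ of rank $3$ can be written as $L=M\oplus Of$, where $FM$ is an unramified plane whose parity differs from that of $v(f)$.

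\textup{(2)} Let $M'\subset O_D$ be a lattice that spans an unramified plane $Kf_1$, and let $(b,b')$ be its invariants. Then $M'=O_{(b'-b)/2}\cdot g$ for some $g$ with $v(g)=b$. Moreover, for $\Lambda=O_D\cap Kf_1$,
\begin{equation}\label{eq:quotient}
\Lambda/M'\cong O/\pi^{\lfloor b/2\rfloor}\oplus O/\pi^{\lfloor b'/2\rfloor}.
\end{equation}
\end{lem}

\begin{proof}
Let $g,g'$ belong to a split basis, with $v(g')=v(g)+2r$ and $r\geq 0$. Then $\omega=\pi^{-r}g'g^{-1}$ is a unit whose residue class does not lie in $\mbF_q$. Hence $K=F[\omega]$ is unramified, $O_K=O[\omega]$, and $Og+Og'=O_rg$.

In the same way, three split vectors of the same parity would give three elements of $\mbF_{q^2}$ that are linearly independent over $\mbF_q$. So exactly two vectors in a split basis of $L$ have the same parity. This proves (1) and the first claim of (2). Finally, if $g,g'$ is a split basis of $M'$, then $\pi^{-\lfloor b/2\rfloor}g$ and $\pi^{-\lfloor b'/2\rfloor}g'$ form a basis of $\Lambda$.
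\end{proof}

Both sides of Theorem \ref{thm:main} will be sums of the following numbers. Put
\[
e_0=1,\quad e_s=q^s+q^{s-1}\ \ (s\geq1),\qquad \epsilon_0=1,\quad \epsilon_b=2\ \ (b\geq1).
\]

\begin{defn}\label{def:P}
For integers $0\le b\le b'$ and $n\geq0$ with $b\equiv b'\not\equiv n \bmod 2$, define
\[
P(b,b';n)=\epsilon_b\cdot
\begin{cases}
e_n & \text{if } n<b,\\
2q^{(n+b-1)/2} & \text{if } b<n<b',\\
e_{(b+b')/2} & \text{if } b'<n.
\end{cases}
\]
If $M'$ has invariants $(b,b')$, we also write $P(M';n)$.
\end{defn}

\section{Deformations of isogenies}\label{s:deformations}

\subsection{Formal $O$-modules}

We recall some standard facts, all of which hold for an arbitrary local field. References are \cite[\S1, \S4]{Dr} and \cite{GH}. The coordinate $t$ is chosen such that
\begin{equation}\label{eq:Hasse}
[\pi]_X(x)\equiv tx^q \mod(\pi,x^{q+1}).
\end{equation}
Over a field, a formal $O$-module of height one has endomorphism ring $O$.

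Let $R$ be a complete noetherian local $W$-algebra with residue field $k$, and let $X$ be a deformation of $\mbX$ over $R$. Homomorphisms between such deformations are determined by their reductions to $k$. The module $E(X)=\operatorname{Ext}(X,\widehat{\mathbb G}_a)$ of symmetric $2$-cocycles modulo coboundaries is free of rank one over $R$, and its formation commutes with base change. A homomorphism $f:X\to X'$ induces maps
\[
f^*:E(X')\longrightarrow E(X),\qquad f_*:\Lie X\longrightarrow\Lie X',
\]
which depend $O$-linearly on $f$. Deformations are controlled as follows.

\smallskip\noindent
(D1) Let $R'\to R$ be a surjection of such rings whose kernel $J$ is killed by the maximal ideal. Given liftings of $X$ and $X'$ to $R'$, the obstruction to lifting $f$ is an element of $E(\mbX)\otimes_k\Lie\mbX\otimes_k J\cong J$. It is compatible with passing to quotients of $J$.

\smallskip\noindent
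(D2) Deformations of $X$ to $R[\varepsilon]$ are classified by $E(X)\otimes\Lie X$. The homomorphism $f$ lifts to the deformations with classes $\xi$ and $\xi'$ if and only if $f^*\xi'=f_*\xi$.

\smallskip
Let $\ov F$ be an algebraic closure of $\breve F$, with ring of integers $\ov W$. From now on, a \emph{point} is a $\ov W$-valued point. Each point is defined over the integers of a finite extension. For a point $z$ of $\mcM_0$, the Tate module $T(z)$ of $X_z$ is free of rank $2$ over $O$. We put $V(z)=T(z)\otimes_OF$.

A non-zero homomorphism $X_z\to X_{z'}$ has non-zero derivative, as one sees by comparing lowest terms in the relation $f\circ[\pi]=[\pi]\circ f$. It is therefore the quotient by a finite $O$-module of torsion points. Conversely, all such quotients exist \cite{Lub}, \cite[Proposition 4.4]{Dr}. In particular, every isogeny divides a power of $\pi$, so that
\begin{equation}\label{eq:nonzero}
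f^*\neq0\quad\text{and}\quad f_*\neq0\qquad\text{for } f\neq 0.
\end{equation}
A quasi-isogeny is an isogeny if and only if it maps $T(z)$ into $T(z')$.

Over $k$, an isogeny of degree $q^n$ is the $n$-th power of Frobenius, followed by a unique isomorphism. So we can make the following definition.

\begin{defn}
Let $z$ be a point of $\mcM_0$, let $f\in D^\times$, and let $T\subset V(z)$ be a lattice with $[T:T(z)]=v(f)$. We denote by $z[T,f]$ the unique point $z'$ such that $f$ lifts to a quasi-isogeny $X_z\to X_{z'}$ that maps $T$ onto $T(z')$.
\end{defn}

For fixed $z$ and $f$, the map $T\mapsto z[T,f]$ is a bijection onto the set of points $z'$ for which $f$ lifts to a quasi-isogeny $X_z\to X_{z'}$. It is injective because the lift of $f$ is unique.

\subsection{The equation of a special divisor}

\begin{prop}\label{prop:divisor}
Let $f\in O_D$ be non-zero, with $v(f)=n$. Then $\mcZ(f)$ is defined by a single equation $G_f\in W[\![t,t']\!]$. For every point $(z,z')$ of $\mcM$,
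\begin{align}
\val G_f(z,z')&=\sum_{T\supset T(z),\ [T:T(z)]=n}\val\big(t(z')-t(z[T,f])\big)\label{eq:hecke1}\\
&=\sum_{T\subset T(z'),\ [T(z'):T]=n}\val\big(t(z)-t(z'[T,f^{-1}])\big).\label{eq:hecke2}
\end{align}
\end{prop}

\begin{proof}
Let $\mfm$ be the maximal ideal of $S=W[\![t,t']\!]$, and let $I\subset\mfm$ be the ideal of $\mcZ(f)$. Apply (D1) to $S/\mfm I\to S/I$, and let $G_f\in I$ represent the obstruction. Then $f$ lifts modulo $\mfm I+(G_f)$. Hence $I=\mfm I+(G_f)$, and $I=(G_f)$ by Nakayama's lemma.

Next, $G_f$ is non-zero modulo $(\pi,t)$. Otherwise $X$ and $X'$ would be isogenous over $k(\!(t')\!)$, where they have heights $2$ and $1$ by \eqref{eq:Hasse}. So up to a unit, $G_f$ is a Weierstrass polynomial in $t'$ over $W[\![t]\!]$. After specializing $t$ to $t(z)$, its roots are the pairwise distinct elements $t(z[T,f])$ that occur in \eqref{eq:hecke1}.

These roots are simple. Indeed, a multiple root $z'$ would give a non-trivial first order deformation $\xi'$ of $X_{z'}$ to which $f$ lifts while $X_z$ stays constant. By (D2) this means $f^*\xi'=0$, which contradicts \eqref{eq:nonzero}. This proves \eqref{eq:hecke1}. The proof of \eqref{eq:hecke2} is the same, with $t$ and $t'$ interchanged and with $f_*$ in place of $f^*$.
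\end{proof}

\section{Unramified CM points}\label{s:CM}

\subsection{Quasi-canonical liftings}

Let $K\subset D$ be an unramified quadratic extension of $F$. A point $z$ of $\mcM_0$ is a \emph{$K$-point} if some order of $K$ lifts to $X_z$. The ring $\End(X_z)$ is commutative by \eqref{eq:nonzero}, so it then equals $O_s$ for a unique $s\geq0$. We call $s$ the \emph{level} of $z$.

For such a point, $V(z)$ is a one-dimensional $K$-vector space. Its Bruhat--Tits tree has a unique vertex $o$ that is represented by $O_K$-stable lattices. A lattice $T$ at distance $j$ from $o$ is free of rank one over $O_j$. We call $j$ its level and write $|T|=j$. There are $e_j$ vertices of level $j$. Note that $z[T,f]$ is an $fKf^{-1}$-point of level $|T|$.

\begin{thm}[Lubin--Tate, Gross {\cite[Propositions 2.1 and 5.3]{Gr}}]\label{thm:Gross}
The locus in $\mcM_0$ on which $O_K$ lifts is a section $z_0:\Spf W\to\mcM_0$. In particular, $\val t(z_0)\geq1$. If $z$ is a $K$-point of level $s\geq1$, then $\val t(z)=1/e_s$.
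\end{thm}

The numbers $e_s$ are strictly increasing. This gives the only estimate that we will need.

\begin{cor}\label{cor:distance}
Let $K_1,K_2\subset D$ be unramified quadratic extensions, and let $z_i$ be a $K_i$-point of level $s_i$. If $s_1\neq s_2$, then
\[
\val\big(t(z_1)-t(z_2)\big)=1/e_{\max(s_1,s_2)}.
\]
\end{cor}

\begin{lem}\label{lem:Kpoints}
\textup{(1)} Every $K$-point is isogenous to $z_0$. There are exactly $e_s$ such points of level $s$.

\textup{(2)} For every $K$-point, the two $F$-embeddings $K\to\ov F$ given by $\lambda\mapsto\lambda^*$ and $\lambda\mapsto\lambda_*$ are distinct.
\end{lem}

\begin{proof}
(1) Choose $\Pi\in D$ that normalizes $K$ and satisfies $\Pi^2=\pi$. The rule
\[
T\longmapsto z_0\big[T,\Pi^{[T:T(z_0)]}\big]
\]
defines a level-preserving map from the vertices of the tree of $V(z_0)$ to $K$-points.

To see that it is surjective, let $z$ be a $K$-point and let $T_1\subset V(z)$ be an $O_K$-stable lattice. Then $z[T_1,\Pi^{[T_1:T(z)]}]$ is a $K$-point of level $0$, so it equals $z_0$. Thus some power of $\Pi$ lifts to a quasi-isogeny $X_{z_0}\to X_z$, and $z$ lies in the image. If both $\Pi^j$ and $\Pi^{j'}$ lift, then $\Pi^{j-j'}\in\End(X_{z_0})\otimes F=K$. Hence $j-j'$ is even, and the two corresponding lattices are homothetic. So the map is also injective.

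(2) The assertion is invariant under isogeny, so we may take $z=z_0$. If the two embeddings agreed, then by (D2) the action of $O_K$ would lift to every deformation of $X_{z_0}$ over $W[\varepsilon]$. This contradicts the first claim of Theorem \ref{thm:Gross}.
\end{proof}

\subsection{The cycle of an unramified plane}

Fix an unramified plane $Kf_1$ and a lattice $M\subset O_D$ that spans it. Put $\Lambda=O_D\cap Kf_1$ and $K'=f_1^{-1}Kf_1$. If $(z,z')$ is a point of $\mcZ(M)$, then $z$ is a $K'$-point and $z'$ is a $K$-point. Moreover,
\[
M\subset\Hom(X_z,X_{z'})\subset\Lambda.
\]

\begin{prop}\label{prop:flat}
The ring $\mathcal O(\mcZ(M))$ is finite and free over $W$. Its base change to $\ov F$ is reduced.
\end{prop}

\begin{proof}
Let $g_1,g_2$ be a basis of $M$. We claim that $\mcZ(M)\otimes_Wk$ is artinian. If not, it has a $k[\![\tau]\!]$-valued point at which $t$ or $t'$ is non-zero. Over $k(\!(\tau)\!)$, the modules $X$ and $X'$ are then isogenous and of height one. So $\Hom(X,X')$ has rank one and cannot contain $M$.

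It follows that $\pi,G_{g_1},G_{g_2}$ is a system of parameters of $W[\![t,t']\!]$, and hence a regular sequence in any order. This proves the first assertion.

Now consider a tangent vector to $\mcZ(M)\otimes\ov F$ at a point $(z,z')$. After scaling, it is given by a pair $(\xi,\xi')$ of deformations over $W'[\varepsilon]$, where $W'$ is finite over $W$. Write $g_2=\lambda g_1$ with $\lambda\in K\setminus F$. By (D2),
\[
g_1^*\xi'=g_{1*}\xi,\qquad \lambda^*\,g_1^*\xi'=\lambda_*\,g_{1*}\xi.
\]
The scalars $\lambda^*$ and $\lambda_*$ differ by Lemma \ref{lem:Kpoints} (2). Together with \eqref{eq:nonzero}, this gives $\xi=\xi'=0$.
\end{proof}

\begin{prop}\label{prop:points}
Let $M\subset M'\subset\Lambda$ be a lattice with invariants $(b,b')$. Put $r=(b'-b)/2$ and $s=(b'+b)/2$. There are exactly $\epsilon_be_s$ points $(z,z')$ with $\Hom(X_z,X_{z'})=M'$. For each of them, the levels of $z$ and $z'$ are $r$ and $s$, in some order.
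\end{prop}

\begin{proof}
Let $(z,z')$ be any point of $\mcZ(M)$, with levels $j$ and $j'$. Identify $V(z)$ with $V(z')$ by means of $f_1$. Then
\[
\Hom(X_z,X_{z'})=\{\lambda\in K\mid \lambda T(z)\subset T(z')\}\cdot f_1.
\]
The two Tate modules are free of rank one over $O_j$ and $O_{j'}$, and
\[
\{\lambda\in K\mid\lambda O_j\subset O_{j'}\}=
\begin{cases}O_{j'}&\text{if } j\geq j',\\ \pi^{j'-j}O_j&\text{if } j\le j'.\end{cases}
\]
In both cases, a generator maps $O_j$ onto a sublattice of colength $|j-j'|$ in $O_{j'}$. Thus $\Hom(X_z,X_{z'})$ is generated over $O_{\min(j,j')}$ by an element of valuation $|j-j'|$. Its invariants are therefore
\begin{equation}\label{eq:invariants_hom}
(|j-j'|,\ j+j').
\end{equation}
This proves the assertion about levels.

Write $M'=O_rg$ as in Lemma \ref{lem:decomposition}. We count the points for which $z'$ has level $s$. There are $e_s$ choices for $z'$. Since $g$ has to lift, we must have $z=z'[T,g^{-1}]$ for a sublattice $T\subset T(z')$ of colength $b$ and level $r=s-b$. There is exactly one such $T$. Its vertex is reached from that of $T(z')$ by $b$ steps towards $o$.

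Conversely, for this $z$, the module $\Hom(X_z,X_{z'})$ contains $g\cdot\End(X_z)=O_rg=M'$. It has the same invariants as $M'$ by \eqref{eq:invariants_hom}, so it equals $M'$ by \eqref{eq:quotient}.

By symmetry, there are also $e_s$ points for which $z$ has level $s$. The two sets of points coincide if $b=0$ and are disjoint if $b>0$.
\end{proof}

\subsection{The intersection number}

\begin{lem}\label{lem:tree}
Let $b,b',n$ be as in Definition \ref{def:P}. Put $r=(b'-b)/2$ and $s=(b'+b)/2$, and let $x$ be a vertex of level $r$. Then
\begin{equation}\label{eq:tree}
\epsilon_b\,e_s\sum_{\operatorname{dist}(x,w)=n}\frac1{e_{\max(s,|w|)}}=P(b,b';n).
\end{equation}
\end{lem}

\begin{proof}
The path from $x$ to $w$ takes $u$ steps towards $o$, followed by $n-u$ steps away from $o$, for some $0\le u\le\min(n,r)$. Thus $|w|=r+n-2u$. If $n<b$, then all $e_n$ vertices $w$ have level less than $s=r+b$, and \eqref{eq:tree} follows.

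Assume that $n>b$, and put $u_0=(n-b-1)/2$. Then $0\le u_0<n$, and $|w|>s$ if and only if $u\le u_0$. Define the \emph{shadow} of a vertex $w$ as the set of rays from $o$ that pass through $w$. For the uniform probability measure on rays, it has measure $1/e_{|w|}$.

Let $x'$ be the vertex reached from $x$ by $\min(u_0,r)$ steps towards $o$. The shadows of the vertices $w$ with $u\le u_0$ partition the shadow of $x'$. Indeed, a ray in the shadow of $x'$ determines a ray from $x$ with the same end, and $w$ is the vertex at distance $n$ on the latter. Hence
\[
\sum_{w:\ u\le u_0}\frac{e_s}{e_{|w|}}=\frac{e_s}{e_{r-\min(u_0,r)}}.
\]

If $n>b'$, then $u_0\geq r$. This sum then equals $e_s$, and there are no other vertices.

If $n<b'$, then $u_0<r$, and the sum equals $q^{b+u_0}$. The other vertices are those whose path begins with $u_0+1$ steps towards $o$. There are $q^{n-u_0-1}$ of them, and each contributes $1$. Both exponents are equal to $(n+b-1)/2$.
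\end{proof}

\begin{thm}\label{thm:geometric}
Let $L=M\oplus Of$ be as in Lemma \ref{lem:decomposition}, and put $n=v(f)$. Then $\mcZ(L)$ is artinian, and
\begin{equation}\label{eq:geometric}
\Int(L)=\sum_{M\subset M'\subset\Lambda}\ \sum_{0\le j\le n/2}P(M';n-2j).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:flat}, the length of $\mathcal O(\mcZ(M))/(G_f)$ is the valuation of the determinant of multiplication by $G_f$. By the same proposition, this valuation is
\[
\sum_{(z,z')\in\mcZ(M)(\ov W)}\val G_f(z,z').
\]
We group the points according to $M'=\Hom(X_z,X_{z'})$ and use the notation of Proposition \ref{prop:points}.

Suppose first that $z$ has level $r$ and $z'$ has level $s$, and apply \eqref{eq:hecke1}. The overlattices $T\supset T(z)$ with $[T:T(z)]=n$ correspond bijectively to the vertices at distance $n,n-2,n-4,\dots$ from the vertex $x$ of $T(z)$. Their levels satisfy
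\[
|T|\equiv r+n\not\equiv r+b=s \mod 2.
\]
So Corollary \ref{cor:distance} applies to every term, and
\[
\val G_f(z,z')=\sum_{0\le j\le n/2}\ \sum_{\operatorname{dist}(x,w)=n-2j}\frac1{e_{\max(s,|w|)}}.
\]
If instead $z'$ has level $r$, then \eqref{eq:hecke2} gives the same value. In particular, all these values are finite. There are $\epsilon_be_s$ points for each $M'$, so \eqref{eq:geometric} follows from Lemma \ref{lem:tree}.
\end{proof}

\section{Local densities}\label{s:densities}

\subsection{A weighted count of lattices}

Let $L\subset O_D$ have rank $3$, and let $\mcQ(L)\cong O^6$ be the module of $O$-valued quadratic forms on $L$. Denote the quadratic form of $H_m$ by $Q$. The local density is
\[
\Den(H_m,L)=\lim_{d\to\infty}q^{6d}\operatorname{vol}\big\{\phi\in\Hom_O(L,H_m)\ \big|\ Q\circ\phi\in N+\pi^d\mcQ(L)\big\},
\]
where $\Hom_O(L,H_m)$ has volume $1$.

For a lattice $L'\subset O_D$, let $\rho(L')\in\{0,1,2\}$ be the $\mbF_q$-dimension of its image in $O_D/\mfP$. Put
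\[
w_2(Y)=1-Y,\qquad w_1(Y)=1-Y^2,\qquad w_0(Y)=(1-Y^2)(1+qY).
\]
The next proposition is the formula of \cite{CY} in our situation. We include a proof that is valid in every characteristic.

\begin{prop}\label{prop:density}
Identity \eqref{eq:normalization} holds with
\[
\Den(Y,L)=\sum_{L\subset L'\subset O_D\cap FL}Y^{2[L':L]}\,w_{\rho(L')}(Y).
\]
Consequently,
\begin{equation}\label{eq:dDen}
\dDen(L)=\sum_{L\subset L'\subset O_D\cap FL}w(L'),\qquad
w(L')=\begin{cases}1&\text{if }\rho(L')=2,\\2&\text{if }\rho(L')=1,\\2+2q&\text{if }\rho(L')=0.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
The valuation $v$ is bounded on $L\setminus\pi L$. So for large $d$, every $\phi$ in the definition of the density satisfies $\val Q(\phi(x))=v(x)$ for all $x\in FL$. Such a $\phi$ is injective, and
\[
L'=\{x\in FL\mid\phi(x)\in H_m\}
\]
is one of the finitely many lattices between $L$ and $O_D\cap FL$. The map $\phi:L'\to H_m$ is injective modulo $\pi$.

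Fix $L'$ and put $\ell=[L':L]$. The morphism $\phi\mapsto Q\circ\phi$ from $\Hom(L',H_m)$ to $\mcQ(L')$ is smooth at every $\phi$ that is injective modulo $\pi$. Indeed, its differential sends $\psi$ to the form $x\mapsto(\phi(x),\psi(x))$, and this is surjective because the bilinear form of $H_m$ is perfect. The index of $\Hom(L',H_m)$ in $\Hom(L,H_m)$ is $q^{2m\ell}$, and the index of $\mcQ(L')$ in $\mcQ(L)$ is $q^{4\ell}$. By Hensel's lemma, the contribution of $L'$ to the density is therefore
\[
q^{(4-2m)\ell}\cdot q^{6-6m}\,\#\{\text{injective isometries } L'/\pi L'\to H_m/\pi H_m\}.
\]
The first factor is $Y^{2\ell}$.

The form on $L'/\pi L'$ is pulled back from the norm form of $\mbF_{q^2}$. It is thus the orthogonal sum of a zero form of dimension $c=3-\rho(L')$ and an anisotropic form $U$ of dimension $\rho(L')$. To give an injective isometry, one makes three choices. The first is a basis of a totally singular subspace of dimension $c$, for which there are
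\[
\prod_{i=0}^{c-1}q^i(q^{m-i}-1)(q^{m-i-1}+1)
\]
possibilities. The second is an isometry from $U$ to the resulting hyperbolic subquotient, which has dimension $2h$ with $h=m-c$. For $\dim U=0,1,2$, the number of such isometries is
\[
1,\qquad q^{h-1}(q^h-1),\qquad q^{2h-2}(q^h-1)(q^{h-1}-1).
\]
The last number is the quotient of the orders of $\mathrm O^+_{2h}(\mbF_q)$ and $\mathrm O^-_{2h-2}(\mbF_q)$. The third choice is one of the $q^{c(3-c)}$ lifts of this isometry. In each case, the product of the three counts is
\[
q^{6m-6}\,(1-q^{-2}Y)(1-q^{-2}Y^2)\,w_{\rho(L')}(Y).
\]
This proves the first formula. The second follows because each $w_\rho$ vanishes at $Y=1$.
\end{proof}

\subsection{Lattices with prescribed intersections}

\begin{lem}\label{lem:count}
Let $M'\subset O_D$ span an unramified plane. Let $f\in O_D$ be such that $n=v(f)$ has the other parity. Then
\[
\sum_{L'}w(L')=P(M';n),
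\]
where $L'$ runs through the lattices in $O_D\cap(FM'\oplus Ff)$ with $L'\cap FM'=M'$ and $L'\cap Ff=Of$.
\end{lem}

\begin{proof}
Consider first any lattice $L'\subset FM'\oplus Ff$ with $L'\cap FM'=M'$ and $f\in L'$. It has the form
\[
L'=M'+O(\pi^{-i}f+\xi)
\]
for a unique $i\geq0$ and a unique $\xi\in FM'/M'$ with $\pi^i\xi=0$. The condition $L'\cap Ff=Of$ says that the annihilator of $\xi$ is exactly $(\pi^i)$. Non-zero elements of $FM'$ and of $Ff$ never have the same valuation. So $L'\subset O_D$ if and only if $2i\le n$ and $\xi$ lies in
\[
G=\Lambda/M',\qquad \Lambda=O_D\cap FM'.
\]
Thus the lattices in the sum correspond to the elements $\xi\in G[\pi^I]$, where $I=\lfloor n/2\rfloor$. Let $(b,b')$ be the invariants of $M'$, and put $s=(b+b')/2$. The structure of $G$ is given by \eqref{eq:quotient}.

\smallskip\noindent\emph{Case 1: $b$ is odd.}
Here $\Lambda\subset\mfP$ and $n=2I$. So $\rho(L')=1$ if $i=I$, and $\rho(L')=0$ otherwise. For $n=0$ the sum is $2=2e_0$. For $n>0$ it is
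\[
2\,\#G[\pi^I]+2q\,\#G[\pi^{I-1}]=
\begin{cases}
2q^n+2q^{n-1}&\text{if } n<b,\\
4q^{(n+b-1)/2}&\text{if } b<n<b',\\
2q^{s-1}+2q^s&\text{if } b'<n.
\end{cases}
\]

\smallskip\noindent\emph{Case 2: $b$ is even and positive.}
Here $n=2I+1$, so $\pi^{-i}f\in\mfP$. Moreover, $M'\subset\pi\Lambda=\Lambda\cap\mfP$. So $\rho(L')=0$ if $\xi\in\pi G$, and $\rho(L')=1$ otherwise. The sum is
\[
2\,\#G[\pi^I]+2q\,\#(\pi G)[\pi^I]=
\begin{cases}
2q^{n-1}+2q^n&\text{if } n<b,\\
4q^{(n+b-1)/2}&\text{if } b<n<b',\\
2q^s+2q^{s-1}&\text{if } b'<n.
\end{cases}
\]

\smallskip\noindent\emph{Case 3: $b=0$.}
Again $n=2I+1$, and now $G\cong O/\pi^s$. We have $\rho(L')=2$ if $\xi$ generates $G$, and $\rho(L')=1$ otherwise. If $n<b'$, then $I<s$ and no generator occurs, so the sum is $2q^I=2q^{(n-1)/2}$. If $n>b'$, then the sum is $2q^s$ minus the number of generators of $G$. This equals $e_s$, also when $s=0$.

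\smallskip
In all cases the result agrees with Definition \ref{def:P}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof_main}

Write $L=M\oplus Of$ as in Lemma \ref{lem:decomposition}, and put $n=v(f)$. Each lattice $L'$ in \eqref{eq:dDen} determines a lattice $M'=L'\cap FM$ between $M$ and $\Lambda$. It also determines an integer $0\le j\le n/2$ with $L'\cap Ff=O\pi^{-j}f$. We sort the lattices $L'$ by these two data and apply Lemma \ref{lem:count} to $M'$ and $\pi^{-j}f$. This gives
\[
\dDen(L)=\sum_{M\subset M'\subset\Lambda}\ \sum_{0\le j\le n/2}P(M';n-2j).
\]
By Theorem \ref{thm:geometric}, the right hand side is $\Int(L)$.\qed

\subsection{Proof of Theorem \ref{thm:closed}}\label{ss:proof_closed}

The triple $(a_1,a_2,a_3)$ determines $n$ and the invariants $(a,a')$ of $M$. By \eqref{eq:quotient}, it also determines the elementary divisors of $\Lambda/M$. The number of lattices $M'$ with given invariants is the number of submodules of $\Lambda/M$ whose quotient has given elementary divisors. This is a sum of Hall polynomials in $q$, which do not depend on $O$ \cite[Chapter II]{Mac}. Hence \eqref{eq:geometric} shows that $\Int(L)$ is the value at $q$ of a polynomial that depends only on $(a_1,a_2,a_3)$.

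The same triple occurs over every local field. Indeed, if $O_K=O[\omega]$ and $\Pi$ is a uniformizer of $D$, then $\Pi^a,\ \omega\Pi^{a'},\ \Pi^n$ is a split basis of the lattice that it spans. For $F=\mbQ_p$, the formula of Theorem \ref{thm:closed} is \cite[Proposition 5.4]{GK}. So our polynomial agrees with that formula at every prime number, and therefore identically.\qed

\begin{ex}
Take $(a_1,a_2,a_3)=(2,2,3)$, so that $M=\pi\Lambda$ and $n=3$. There is one lattice $M'$ with invariants $(2,2)$, there are $q+1$ with invariants $(0,2)$, and there is one with invariants $(0,0)$. Formula \eqref{eq:geometric} gives
\[
(2e_2+2e_1)+(q+1)(e_1+2)+(1+1)=3q^2+8q+7,
\]
in agreement with Theorem \ref{thm:closed}.
\end{ex}

\subsection{Other signatures}

Assume now that $F$ is a finite extension of $\mbQ_p$. On a Shimura curve of PEL type, the action of $O$ on the universal $p$-divisible group is usually not strict. The condition that replaces strictness is formulated by Luo--Mihatsch--Zhang \cite{LMZ} as follows.

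Fix an embedding $\phi_0:F\to\ov{\mbQ_p}$ and a set $A$ of embeddings with $\phi_0\notin A$. Put $B=A\cup\{\phi_0\}$, and let $E\supset\phi_0(F)$ be the composite of the reflex fields of $A$ and $B$. For $S\in\{A,B\}$, let $J_S$ be the kernel of
\[
O\otimes_{\mbZ_p}O_E\longrightarrow\prod_{\phi\in S}\ov{\mbQ_p}.
\]
A $p$-divisible group with $O$-action is \emph{$(A,B)$-strict} if the Hodge filtration of its covariant Dieudonn\'e module $\mathcal D$ lies between $J_B\mathcal D$ and $J_A\mathcal D$. By \cite[Theorem 1.4]{LMZ}, there is an $O$-linear equivalence of fibered categories over $\Spf O_E$ from such groups to $p$-divisible $O$-modules.

Let $\mbX_A$ correspond to $\mbX$ under this equivalence, so that $\End_O(\mbX_A)=O_D$. For $L\subset O_D$, let $\mcZ_A(L)$ be the moduli space over $O_{\breve E}$ of pairs of $(A,B)$-strict deformations of $\mbX_A$ to which $L$ lifts.

\begin{cor}\label{cor:absolute}
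If $L$ has rank $3$, then $\mcZ_A(L)$ is artinian of length $[\breve E:\breve F]\cdot\dDen(L)$.
\end{cor}

\begin{proof}
The equivalence identifies $\mcZ_A(L)$ with $\mcZ(L)\otimes_WO_{\breve E}$. The claim thus follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
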